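\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[lem]{Definition}
\newtheorem{eg}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bD}{\mathbf{D}}

\begin{document}

\title[Cyclotomic Brauer algebras]{Blocks and decomposition numbers for
the cyclotomic Brauer algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C30, 16G30}

\begin{abstract}
We determine the blocks of the cyclotomic Brauer algebra of type
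$G(m,1,n)$ for all $m$ and $n$, all parameters, and every
characteristic. In particular we obtain the blocks of the classical
Brauer and walled Brauer algebras in positive characteristic. In the
same generality, we express its decomposition numbers in terms of those
of the classical algebras and of the symmetric groups.
\end{abstract}
\maketitle

\section*{Introduction}

The Brauer algebra arose in the invariant theory of the orthogonal and
symplectic groups, where it replaces the group algebra of the symmetric
group. Labelling its strands by a cyclic group of order $m$ gives the
cyclotomic Brauer algebra $B_n^m$ of \cite{ho}, which contains the group
algebra $H_n^m$ of the complex reflection group $G(m,1,n)$. (The
cyclotomic Nazarov--Wenzl algebras sometimes go by the same name, as in
\cite{gr}, but are different algebras.)

Bowman, Cox and De Visscher \cite{bcd} identified certain idempotent
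subalgebras of $B_n^m$ with tensor products of Brauer and walled Brauer
algebras. They deduced that the decomposition numbers factorise, and so
obtained these numbers and the blocks in characteristic zero. Their
factorisation assumes that the characteristic $p$ is zero or larger than
$n$, that $p\nmid m$, and that the parameters are not all zero when $n$
is even.

Two difficulties arise without these assumptions. When $p$ divides $m$,
the idempotents no longer lead to classical algebras. Moreover, the
blocks of the classical algebras in characteristic $p$ have themselves
remained undetermined. For the Brauer algebra and odd $p$, Cox, De
Visscher and Martin \cite{cdm2} showed that each block lies in an orbit
of an affine Weyl group, but that an orbit may contain several blocks.
King \cite{king} proved that orbits and blocks agree in the limit
$n\to\infty$. Donkin and Tange \cite{dt} related the problem to the
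symplectic Schur algebra, and gave a block result when $p$ is large
relative to the other data. For the walled Brauer algebra a necessary
condition was given in \cite{cddm}.

Our main results are a formula for the decomposition numbers of $B_n^m$
(Theorem \ref{dec}) and a classification of its blocks (Theorems
\ref{coprime} and \ref{modular}), with no assumption on $p$, $m$, $n$ or
the parameters. Both are governed by a rational function formed from the
parameters. A pole of order at most one contributes a Brauer or walled
Brauer algebra, whose parameter is the residue, while a pole of higher
order contributes only symmetric groups.

For the classical algebras we prove that the blocks in characteristic
$p$ are generated by the $p$-blocks of symmetric groups and the
characteristic zero blocks at the integer lifts of the parameter
(Theorem \ref{classical}). That these relations hold within blocks was
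shown for the Brauer algebra in \cite{king}. To see that there are no
others we use the principle, developed by Chlouveraki \cite{chl} and
Thiel \cite{thiel}, that blocks in a family are determined in
codimension one. We then identify the blocks with the components of
explicit graphs on $p$-cores (Theorems \ref{walledgraph} and
\ref{brauergraph}). For odd $p$, an affine Weyl group orbit for the
Brauer algebra contains at most $2^{(p-1)/2}$ blocks, and this is best
possible. For $p=2$ its blocks have a closed description (Theorem
\ref{two}).

Our decomposition formula takes as input the decomposition numbers of
the classical algebras in characteristic $p$. These include those of the
symmetric groups, and we do not compute them; see Remark \ref{tilting}.
The results on blocks do not depend on knowing them. The unoriented
algebra is treated in an Appendix.

\section{Cyclotomic Brauer algebras}

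In this section we define our algebras and the invariants of their
parameters. Throughout, $k$ is an algebraically closed field of
characteristic $p\geq0$. We write $m=qm'$, where $q$ is the largest power
of $p$ dividing $m$ (and $q=1$ if $p=0$), and we fix $\xi\in k^\times$ of
order $m'$.

\subsection{}\textbf{Definitions}

We shall need to vary the labels on strands, as in \cite{gg}. Let $A$ be
a finite dimensional commutative algebra with an involution $*$ and a
linear form $\tr$ satisfying $\tr(a^*)=\tr(a)$. The category $\cB_A$ has
the non-negative integers as objects. The space $\cB_A(j,n)$ is spanned
by Brauer diagrams with $j$ southern and $n$ northern nodes, in which
every strand is oriented and labelled by an element of $A$. Diagrams are
linear in each label, and reversing a strand applies $*$ to its label. To
compose, we concatenate, orient each resulting strand consistently, and
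multiply the labels along it. A closed loop labelled by $a$ is replaced
by the scalar $\tr(a)$.

The diagrams in $\cB_A(n,n)$ without arcs span the wreath product
$H_n(A)=A\wr\Sigma_n$, which is also the quotient by the diagrams with
arcs. Reflecting a diagram in its horizontal axis and then reversing all
arrows, without changing the labels, gives an anti-involution $\natural$
of $\cB_A$.

Given $\delta=(\delta_i)_{i\in\ZZ/m\ZZ}$ with $\delta_i=\delta_{-i}$, let
$$C=k[t]/(t^m-1),\qquad t^*=t^{-1},\qquad \tr(t^i)=\delta_i.$$
The \emph{cyclotomic Brauer algebra} is $B_n^m=\cB_C(n,n)$, and
$H_n^m=H_n(C)$.

\begin{rem}
The condition $\delta_i=\delta_{-i}$ is not imposed in \cite{bcd}, but
associativity forces it when $n\geq2$. Indeed, let $e$ and $s$ be the
usual Brauer generators on the first two strands, and let $t_j$ denote
the label $t$ on strand $j$. Then
$et_1^ie=est_1^ise=et_2^ie=et_1^{-i}e$.
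\end{rem}

\subsection{}\textbf{Signed parameters}

For $r\in\ZZ/m'\ZZ$, let $T^r\in C$ be the idempotent projecting onto the
generalised $\xi^r$-eigenspace of $t$, and set $x_r=(t-\xi^r)T^r$. Then
$CT^r$ has basis $x_r^0=T^r,x_r,\ldots,x_r^{q-1}$, and
$(T^r)^*=T^{-r}$.

\begin{defn}
Set $\overline{\delta}_r=\tr(T^r)$, and let $\ell_r$ be the least
$\ell\geq0$ such that $\tr(x_r^\ell C)=0$.
\end{defn}

We have $\ell_r\leq q$, and both invariants are unchanged when $r$ is
replaced by $-r$. Expanding $\tr((z-t)^{-1})$ in two ways gives
$$\frac{\delta_0z^{m-1}+\delta_1z^{m-2}+\cdots+\delta_{m-1}}{z^m-1}
=\sum_{r}\sum_{i=0}^{q-1}\frac{\tr(x_r^i)}{(z-\xi^r)^{i+1}}.$$
Thus $\ell_r$ is the order of the pole of this function at $\xi^r$, and
$\overline{\delta}_r$ is its residue. When $q=1$ the
$\overline{\delta}_r$ are the signed parameters of \cite{bcd}.

A \emph{class} is a subset $o=\{r,-r\}$ of $\ZZ/m'\ZZ$; it has one or two
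elements. Let $C_o=\bigoplus_{r\in o}CT^r$, with radical $J_o$. We write
$\ell_o=\ell_r$ and $\ell_o^+=\max(\ell_o,1)$, and set
$$\overline{C}_o=C_o/J_o^{\ell_o^+},\qquad
\overline{C}=\prod_o\overline{C}_o.$$
These algebras inherit the involution and the linear form.

\subsection{}\textbf{Classical Brauer and walled Brauer algebras}
\label{classdef}

For $A=k$ and $\tr(1)=\delta$ we obtain the Brauer algebra
$B(n,\delta)$. Now let $A=k\times k$, where $*$ swaps the factors and
both primitive idempotents have trace $\delta$. Let $\pi_{a,b}$ be the
identity diagram with its first $a$ strands labelled by one of these
idempotents and its last $b$ strands by the other. Truncation by
$\pi_{a,b}$ leaves exactly those diagrams in which the arcs cross the wall
after node $a$ and the through strands do not. As in \cite{bcd}, it
therefore gives the walled Brauer algebra $WB(a,b,\delta)$.

Both algebras are cellular over any commutative ring \cite{gl,cddm}. The
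cell modules for $B(n,\delta)$ are labelled by the set $\Lambda(n)$ of
partitions of $n-2l$, for $l\geq0$. Those for $WB(a,b,\delta)$ are
labelled by the set $\Lambda(a,b)$ of pairs of partitions of $a-l$ and
$b-l$.

\section{Representations of $H_n^m$}

In this section we fix notation for modules of wreath products; see
\cite{jk} for details.

\subsection{}\textbf{Specht modules and simple modules}

Let $S(\tau)$ be the Specht module for a partition $\tau$, and let
$D(\tau)$ be its simple head when $\tau$ is $p$-regular. For a symmetric
group module $M$, we write $M^{(i)}$ for its extension to the wreath
product in which $t$ acts as $\xi^i$ on every strand.

For an $m$-partition $\lambda=(\lambda^0,\ldots,\lambda^{m-1})$ of total
size $|\lambda|=n$, the $H_n^m$-module $\bS(\lambda)$ is induced from the
outer tensor product of the $S(\lambda^i)^{(i)}$. These modules are the
reductions of the ordinary irreducible representations of $G(m,1,n)$. The
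simple modules $\bD(\mu)$ are induced in the same way from the
$D(\mu^r)^{(r)}$, where $\mu$ is an $m'$-partition with $p$-regular
components. They factor through $H_n(\overline{C})$.

We regard an $m'$-partition $\nu$ as an $m$-partition by appending empty
components, and we write $\nu^o=(\nu^r)_{r\in o}$. Finally,
$\Lambda(m,n)$ denotes the set of $m$-partitions of $n-2l$, for $l\geq0$.

\subsection{}\textbf{The Grothendieck ring}

Induction makes $K=\prod_nK_0(H_n^m)$ a commutative ring. It is the
completed tensor product of $m'$ copies of the corresponding ring for the
symmetric groups. Replacing $C$ by $\overline{C}$ does not change $K$,
and replacing it by $\overline{C}_o$ gives the factors indexed by $o$.

Let $s_\tau^{(r)}$ be the Schur function in the $r$th of $m'$ sets of
variables. Sending $s_\tau^{(r)}$ to $[S(\tau)^{(r)}]$ defines a ring
homomorphism, by which we regard series of symmetric functions as
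elements of $K$. In particular
$$[\bS(\lambda)]=s_\lambda:=\prod_{i=0}^{m-1}s_{\lambda^i}^{(i)},$$
where superscripts on $s$ are read modulo $m'$. For a class $o$ and
$i\geq0$, define
$$\Omega_{o,i}=\begin{cases}
\sum_\tau s_\tau^{(r)}s_\tau^{(-r)}&\text{if $o=\{r,-r\}$ with $r\neq-r$,}\\
\sum_\tau s_{2\tau}^{(r)}&\text{if $o=\{r\}$ and $i$ is even,}\\
\sum_\tau s_{(2\tau)^T}^{(r)}&\text{if $o=\{r\}$ and $i$ is odd.}
\end{cases}$$
Here $\tau$ runs over all partitions, $2\tau$ has parts $2\tau_j$, and
$T$ denotes transposition.

\section{Cell modules for $B_n^m$}

In this section we construct the cell modules, show that they detect the
blocks, and compute their characters. We use the standard formalism of
inflations \cite{kx} and triangular categories \cite{ss}, which does not
require quasi-heredity.

\subsection{}\textbf{Cell modules and simple modules}

A $\cB_A$-module $N$ is a family of finite dimensional spaces $N_n$ on
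which the morphisms act. Let $U(j,n)$ be the quotient of $\cB_A(j,n)$ by
the diagrams having a southern arc. It is a free right $H_j(A)$-module. A
basis is given by the \emph{dangles}: diagrams whose through strands are
uncrossed and labelled by $1$, and whose arcs point to the right and are
labelled from a fixed basis of $A$.

For an $H_j(A)$-module $M$ we define a $\cB_A$-module $\Delta(M)$ by
$$\Delta_n(M)=U(j,n)\otimes_{H_j(A)}M.$$
The functor $\Delta$ is exact. The \emph{cell modules} for $B_n^m$ are
the $\Delta_n(\lambda)=\Delta_n(\bS(\lambda))$ with
$\lambda\in\Lambda(m,n)$, as in \cite{bcd}. For $A=k$, and for
$A=k\times k$ after truncation by $\pi_{a,b}$, this construction gives
the cell modules of the classical algebras.

If $D$ is a simple $H_j(A)$-module, then $\Delta(D)$ is generated by
$\Delta_j(D)=D$. It therefore has a unique maximal submodule, namely the
largest submodule vanishing in degree $j$. We call the quotient $L(D)$,
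and write $L(\mu)=L(\bD(\mu))$. Conversely, the lowest non-zero component
of a simple module is a simple module $D$ killed by diagrams with arcs,
so the module is $L(D)$.

By idempotent truncation, the non-zero $L_n(D)$ are the distinct simple
$\cB_A(n,n)$-modules. Suppose that $n-j$ is even and non-negative. The
identity of $j$ factors through $n$, using a zigzag or loops of non-zero
trace, unless $j=0<n$ and $\tr=0$. Outside this case we thus have
$L_n(D)\neq0$. The exception will not affect any question of linkage,
since $L(\emptyset)$ occurs in no cell module other than
$\Delta(\emptyset)$.

The multiplicity $[N_n:L_n(D)]$ is the same for all $n$ with
$L_n(D)\neq0$, and we denote it by $[N:L(D)]$. For the algebras $A$ of
Section 1, put $\ch N=\sum_n[N_n\!\downarrow_{H_n(A)}]\in K$. Then
\begin{equation}\label{char}
\ch N=\sum_D[N:L(D)]\ch L(D).
\end{equation}
This determines the multiplicities, because $\ch L(D)$ is $[D]$ plus
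terms of higher degree.

For dangles $u,v\in U(j,n)$, let $\langle u,v\rangle$ be the image of
$u^\natural v$ in $H_j(A)$.

\begin{lem}\label{gram}
Let $D$ be simple. If the matrix $(\langle u,v\rangle)$ acts invertibly
on the direct sum of copies of $D$ indexed by the dangles, then
$\Delta_n(D)=L_n(D)$.
\end{lem}

\begin{proof}
An element $\sum_v v\otimes y_v$ of the maximal submodule is killed by
every $u^\natural$. Hence $\sum_v\langle u,v\rangle y_v=0$ for all $u$.
\end{proof}

\subsection{}\textbf{Linkage}

\begin{prop}\label{link}
Every cell module for $B_n^m$ lies in a single block. The resulting
equivalence relation on $\Lambda(m,n)$ is generated by the relation of
having a composition factor in common.
\end{prop}

\begin{proof}
For a left module $M$, let $M^\natural$ be the right module obtained via
$\natural$, and let $M^*$ be the dual right module. On $G(m,1,j)$ the map
$\natural$ is transposition of monomial matrices, which preserves each
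conjugacy class. Hence $[M^\natural]=[M^*]$ for $H_j^m$-modules. It
follows that $L(\mu)^\natural\cong L(\mu)^*$, as both are simple with the
same lowest component.

Reducing the regular bimodule from characteristic zero gives
$[H_j^m]=\sum_{|\lambda|=j}[\bS(\lambda)\otimes\bS(\lambda)^\natural]$.
Filter $B_n^m$ by the number of through strands. The quotients are
$U(j,n)\otimes_{H_j^m}U(j,n)^\natural$, and $U(j,n)$ is free, so in the
Grothendieck group of bimodules
$$[B_n^m]=\sum_{\lambda\in\Lambda(m,n)}
[\Delta_n(\lambda)\otimes\Delta_n(\lambda)^\natural].$$
The Cartan invariant for $L_n(\mu)$ and $L_n(\mu')$ is therefore
$\sum_\lambda[\Delta(\lambda):L(\mu)][\Delta(\lambda):L(\mu')]$, and the
result follows.
\end{proof}

The same statement holds for any cellular algebra over a field
\cite[(3.9)]{gl}. We shall accordingly speak of blocks as sets of labels
of cell modules.

\subsection{}\textbf{The restriction of cell modules to $H_n^m$}

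\begin{prop}\label{restrict}
Let $A=\prod_oC_o/J_o^{h_o}$, where $1\leq h_o\leq q$ and $o$ runs over
some set of classes. For every $H_j(A)$-module $M$ we have
$$\ch\Delta(M)=[M]\prod_o\prod_{i=0}^{h_o-1}\Omega_{o,i}.$$
\end{prop}

\begin{proof}
For an $H_2(A)$-module $E$, let $P(E)\in K$ be the sum over $l\geq0$ of
the classes of the modules $E^{\otimes l}$ induced from
$H_2(A)\wr\Sigma_l$ to $H_{2l}(A)$. As an $H_{j+2l}(A)$-module,
$\Delta_{j+2l}(M)$ is induced from $U(0,2l)\otimes M$, and $U(0,2l)$ is
induced from $U(0,2)^{\otimes l}$. Thus $\ch\Delta(M)=[M]P(U(0,2))$. Here
$U(0,2)=A$, with the transposition acting by $*$.

If $E'\subseteq E$ is a submodule, then filtering $E^{\otimes l}$ by the
number of factors in $E'$ shows that $P(E)=P(E')P(E/E')$. So it suffices
to check that $P(J_o^i/J_o^{i+1})=\Omega_{o,i}$.

If $o=\{r\}$ then $x_r^*\equiv-x_r$ modulo $x_r^2$. The layer is
one-dimensional, with the transposition acting by $(-1)^i$. We obtain the
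permutation module of $\Sigma_{2l}$ on the cosets of
$\Sigma_2\wr\Sigma_l$, twisted by the sign if $i$ is odd. If $|o|=2$, the
layer is induced from $k^{(r)}\otimes k^{(-r)}$, and we obtain the module
induced from the regular $\Sigma_l\times\Sigma_l$-module $k\Sigma_l$.
These modules are defined over $\ZZ$, and their ordinary characters are
the terms of degree $2l$ in $\Omega_{o,i}$; see
\cite[Chapter I, Sections 7 and 8]{mac}.
\end{proof}

\section{Truncation and decomposition numbers}

In this section we separate the classes by means of idempotents, treat
the poles of higher order, and deduce the decomposition formula.

\subsection{}\textbf{Separating the classes}

Let $A=\prod_oA_o$ be $C$ or $\overline{C}$. For a tuple
$\omega=(\omega_o)$ of non-negative integers with sum $n$, let
$\pi_\omega$ be the identity diagram on $n$ strands in which consecutive
groups of $\omega_o$ strands are labelled by the identities of the $A_o$.
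The following is a categorical form of the truncation in \cite{bcd}.

\begin{prop}\label{morita}
The functor $N\mapsto(\pi_\omega N)_\omega$ is an equivalence from
$\cB_A$-modules to modules for $\bigotimes_o\cB_{A_o}$. It takes $L(\mu)$
to the outer tensor product of the $L(\mu^o)$, and
$\ch L(\mu)=\prod_o\ch L(\mu^o)$.
\end{prop}

\begin{proof}
The identities of the $A_o$ are orthogonal and fixed by $*$, so a strand
joining nodes in different groups is zero. Hence
$$\pi_\omega\cB_A(j,n)\pi_{\omega'}\cong
\bigotimes_o\cB_{A_o}(\omega'_o,\omega_o),$$
compatibly with composition. The distinct $\Sigma_n$-conjugates of the
$\pi_\omega$ are orthogonal idempotents with sum $1$. This gives the
equivalence. It also shows that $N_n$ is, as an $H_n(A)$-module, the
direct sum of the modules induced from the $\pi_\omega N_n$.

As $k$ is algebraically closed, the outer tensor product of the
$L(\mu^o)$ is simple. The corresponding $\cB_A$-module has lowest
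component $\bD(\mu)$, so it is $L(\mu)$.
\end{proof}

\subsection{}\textbf{Poles of higher order}

\begin{prop}\label{higher}
Suppose that $\ell_o\geq2$ and $A=\overline{C}_o$. Then $\Delta(D)$ is
simple for every simple $H_j(A)$-module $D$.
\end{prop}

\begin{proof}
Write $\ell=\ell_o$. We label arcs from the basis $x_r^i$, with $r\in o$
and $0\leq i<\ell$. The \emph{degree} of a dangle is the sum of the
exponents on its arcs. Let $u^\vee$ be obtained from $u$ by replacing each
label $x_r^i$ by $x_r^{\ell-1-i}$. The definition of $\ell$ gives
$\tr(x_r^{\ell-1})\neq0$, so $\langle u^\vee,u\rangle$ is a non-zero
scalar.

Let $u$ and $v$ have $l$ arcs, and suppose that $\deg v\geq\deg u$ and
$\langle u^\vee,v\rangle D\neq0$. The total degree of the labels in
$(u^\vee)^\natural v$ is at least $l(\ell-1)$. A label in $J_o$ on a
through strand kills $D$, so all of this degree lies on closed loops.
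There are at most $l$ loops, and each has degree at most $\ell-1$, since
$J_o^\ell=0$ in $A$.

As $\ell-1>0$, there must be exactly $l$ loops, each of degree $\ell-1$.
Each loop then consists of one arc of $u^\vee$ and one of $v$, and their
labels have non-zero product. This forces $v=u$. Hence the action of the
matrix $(\langle u^\vee,v\rangle)$ is triangular with respect to degree,
with non-zero scalars on the diagonal, and Lemma \ref{gram} applies.
\end{proof}

\subsection{}\textbf{Decomposition numbers}

Let $\nu$ and $\mu$ be $m'$-partitions, where $\mu$ has $p$-regular
components. We define $d_o(\nu^o,\mu^o)$ to be
\begin{itemize}
\item the decomposition number $[\Delta(\nu^r):L(\mu^r)]$ for
$B(|\mu^r|,\overline{\delta}_r)$, if $\ell_o\leq1$ and $o=\{r\}$;
\item the decomposition number
$[\Delta(\nu^r,\nu^{-r}):L(\mu^r,\mu^{-r})]$ for
$WB(|\mu^r|,|\mu^{-r}|,\overline{\delta}_r)$, if $\ell_o\leq1$ and
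$o=\{r,-r\}$ has two elements;
\item the product $\prod_{r\in o}[S(\nu^r):D(\mu^r)]$, if $\ell_o\geq2$.
\end{itemize}
The value is zero if $\nu^o$ does not label a module for the algebra in
question. For an $m$-partition $\lambda$, define integers
$c_{\lambda\nu}\geq0$ by the identity of symmetric functions
$$s_\lambda\prod_o\prod_{i=\ell_o^+}^{q-1}\Omega_{o,i}
=\sum_\nu c_{\lambda\nu}s_\nu,$$
where $\nu$ runs over $m'$-partitions. They are computed by the
Littlewood--Richardson rule.

\begin{thm}\label{dec}
Let $p$, $m$, $n$ and $\delta$ be arbitrary. For
$\lambda\in\Lambda(m,n)$ and every simple $B_n^m$-module $L_n(\mu)$ we
have
$$[\Delta_n(\lambda):L_n(\mu)]
=\sum_\nu c_{\lambda\nu}\prod_od_o(\nu^o,\mu^o).$$
\end{thm}

\begin{proof}
The quotient map $C\to\overline{C}$ induces a full functor
$\cB_C\to\cB_{\overline{C}}$. Simple modules inflate to simple modules
with the same lowest component, so $\ch L(\mu)$ is the same for both
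categories.

Write $\overline{\Delta}(\nu^o)$ and $\overline{L}(\mu^o)$ for the cell
and simple modules of $\cB_{\overline{C}_o}$. We have
$[\overline{\Delta}(\nu^o):\overline{L}(\mu^o)]=d_o(\nu^o,\mu^o)$. For
$\ell_o\leq1$ this follows from Section \ref{classdef}, as
$\overline{C}_o$ is $k$ or $k\times k$. For $\ell_o\geq2$ it follows from
Proposition \ref{higher} and the exactness of $\Delta$.

Applying Proposition \ref{restrict} to $C$ and to each $\overline{C}_o$,
and then Proposition \ref{morita}, we obtain
\begin{align*}
\ch\Delta(\lambda)
&=\sum_\nu c_{\lambda\nu}\,s_\nu\prod_o\prod_{i<\ell_o^+}\Omega_{o,i}
=\sum_\nu c_{\lambda\nu}\prod_o\ch\overline{\Delta}(\nu^o)\\
&=\sum_{\nu,\mu}c_{\lambda\nu}
\Big(\prod_od_o(\nu^o,\mu^o)\Big)\ch L(\mu).
\end{align*}
All sums are finite in each degree, and the result follows from
(\ref{char}).
\end{proof}

When $q=1$ we have $\ell_o\leq1$ for all $o$, and $c_{\lambda\nu}$ is the
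Kronecker delta. This extends the factorisation in \cite{bcd} to small
characteristic and to $\delta=0$.

\begin{cor}\label{factor}
If $m$ is invertible in $k$, then
$[\Delta_n(\lambda):L_n(\mu)]=\prod_od_o(\lambda^o,\mu^o)$ is a product
of decomposition numbers for Brauer and walled Brauer algebras.
\end{cor}

\begin{eg}
Let $p=m=2$, so that our rational function is
$(\delta_0z+\delta_1)/(z-1)^2$. If $\delta_0\neq\delta_1$, the
decomposition matrix of $B_n^2$ is the direct sum of those of the
$H_{n-2l}^2$. If $\delta_0=\delta_1$, then $[\Delta_n(\lambda):L_n(\mu)]$
is obtained by expanding
$s_{\lambda^0}s_{\lambda^1}\sum_\tau s_{(2\tau)^T}$ in Schur functions
and applying the decomposition matrix of $B(n,\delta_0)$.
\end{eg}

\begin{rem}\label{tilting}
For parameters in $\FF_p$, the classical decomposition numbers are
filtration multiplicities of tilting modules for symplectic and general
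linear groups \cite{dt,rs,tange}, and for large $p$ they are given by
diagram combinatorics \cite{lt,tange}. The exception is $B(n,1)$ in
characteristic two, for which we know of no such interpretation.
\end{rem}

\section{Blocks}

In this section we determine the blocks of the classical algebras in
positive characteristic, and then those of $B_n^m$.

\subsection{}\textbf{Reduction to codimension one}

The next lemma is an instance of the principle in \cite{chl,thiel}. We
include a proof of the form that we need.

\begin{lem}\label{codim}
Let $R$ be a regular local ring with maximal ideal $\mathfrak m$ and
fraction field $F$. Let $B$ be a cellular $R$-algebra with labelling set
$\Lambda$, such that $B_F$ is semisimple. For a prime $\mathfrak p$, let
$\sim_{\mathfrak p}$ be the block relation on $\Lambda$ over the residue
field of $\mathfrak p$. Then $\sim_{\mathfrak m}$ is generated by the
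$\sim_{\mathfrak p}$ with $\mathfrak p$ of height one.
\end{lem}

\begin{proof}
The algebra $B_F$ is split, and its simple modules are the cell modules
\cite[(3.8)]{gl}. For $Y\subseteq\Lambda$, let $e_Y\in B_F$ be the central
idempotent acting as $1$ on the cell modules labelled by $Y$ and as $0$ on
the others. Put $S=R_{\mathfrak p}$. We claim that $e_Y\in B_S$ if and
only if $Y$ is a union of $\sim_{\mathfrak p}$-classes.

If $e_Y\in B_S$, its reduction is a central idempotent separating the
cell modules labelled by $Y$ from the others, as required.

Conversely, suppose that $Y$ is a union of classes. Lift the
corresponding central idempotent over the residue field to an idempotent
$e\in B_{\widehat S}$, where $\widehat S$ is the completion. The summands
$eB_{\widehat S}(1-e)$ and $(1-e)B_{\widehat S}e$ have zero reduction, so
they vanish by Nakayama's lemma. Thus $e$ is central. As $\widehat S$ is
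a domain, we have $e=e_Z$ for some $Z$, and the action on the reduced
cell modules shows that $Z=Y$. Since $B$ is free and $\widehat S\cap F=S$,
we obtain $e_Y\in B_S$.

Finally, $R$ is normal, and so is the intersection of its localisations
at the primes of height one. Hence $Y$ is a union of
$\sim_{\mathfrak m}$-classes if and only if it is a union of
$\sim_{\mathfrak p}$-classes for all such primes.
\end{proof}

\subsection{}\textbf{The blocks of the classical algebras}

The \emph{beads} of a partition $\lambda$ are the elements of
$\beta(\lambda)=\{\lambda_i-i:i\geq1\}$, and the other integers are its
\emph{gaps}. Moving a bead from $u$ to a gap $v$ adds or removes a rim
hook, and changes the size by $v-u$.

\begin{defn}
For $d\in\ZZ$, write $\bar u=-d-u$. A \emph{$d$-move} on a partition is
one of the following.
\begin{itemize}
\item[(B1)] If $d$ is even and $-d/2$ is a gap, move one bead $u$ to
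$\bar u$, provided that $\bar u$ is a gap.
\item[(B2)] Move two distinct beads $u,v$ to $\bar u,\bar v$, provided
that these are gaps.
\end{itemize}
A \emph{$d$-move} on a pair of partitions is the following.
\begin{itemize}
\item[(WB)] Move a bead of the first partition from $u$ to a gap $v$, and
a bead of the second from $-d-1-v$ to a gap $-d-1-u$.
\end{itemize}
If $p>0$, a \emph{Nakayama move} replaces a partition (or each member of
a pair) by one of the same size and $p$-core. If $p=0$ there are no such
moves.
\end{defn}

All these moves are reversible.

\begin{prop}\label{zero}
Over a field of characteristic zero, the blocks of $B(n,d)$ and
$WB(a,b,d)$ are generated by $d$-moves within $\Lambda(n)$ and
$\Lambda(a,b)$ respectively. For non-integral parameters both algebras
are semisimple.
\end{prop}

\begin{proof}
For semisimplicity see \cite{wenzl,cddm}.

By \cite[Theorem 4.2]{cdm2} (see also \cite[Section 5]{cd}), two
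partitions lie in the same block if and only if their sequences
$(\lambda^T_j-j+1-d/2)_{j\geq1}$ differ by a permutation and an even
number of sign changes. For $d=0$, see \cite[Section 8]{cdm1}. In that
case $\emptyset$ may not label a simple module, but it lies in both the
block and the orbit of $(2)$, so the statement holds for all labels.

The gaps of $\lambda$ are the numbers $j-1-\lambda_j^T$, and a sign change
sends a gap $g$ to $\bar g$. So the condition is that one partition is
obtained from the other by moving finitely many beads $u$ to gaps
$\bar u$, their number being even unless $-d/2$ is a gap. Perform first
those reflections which lower the size, and then those which raise it.
Take them singly if $-d/2$ is a gap, and in consecutive pairs otherwise.
This gives a chain of $d$-moves in which no size exceeds the larger of the
two original sizes.

By \cite[Corollary 10.3]{cddm}, in the form given in
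\cite[Section 4]{cd}, the block of a pair $(\lambda,\lambda')$ is
determined by, and determines, the multiset union of $\beta(\lambda)$ and
$-d-1-\beta(\lambda')$. (For $d=0$, the empty pair lies in the block and
orbit of $((1),(1))$.) Given two pairs in one block, match the beads lost
by the first component with the beads that it gains. Each matched pair
gives a move (WB), and we again perform the lowering moves first.
\end{proof}

\begin{thm}\label{classical}
Let $p>0$ and $\delta\in k$. Two labels lie in the same block of
$B(n,\delta)$, respectively $WB(a,b,\delta)$, if and only if they are
joined within $\Lambda(n)$, respectively $\Lambda(a,b)$, by a chain of
Nakayama moves and $d$-moves, where $d$ ranges over the integers with
image $\delta$ in $k$.
\end{thm}

\begin{proof}
Let $\mathcal O$ be the ring of Witt vectors of $k$, and let
$\tilde\delta\in\mathcal O$ lift $\delta$. Consider the algebra over the
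regular local ring $R=\mathcal O[[X]]$ with parameter $\tilde\delta+X$.
It is semisimple over the fraction field, and its reduction modulo
$\mathfrak m$ is the algebra in question. By Lemma \ref{codim} it remains
to examine the primes $\mathfrak p$ of height one.

Suppose that $\mathfrak p=(p)$. The residue field is $k((X))$, and the
parameter is $\delta+X$. Consider dangles with $l$ arcs, labelled by
primitive idempotents of $k$ or $k\times k$. We have
$\langle u,u\rangle=(\delta+X)^l$, while for $u\neq v$ the element
$\langle u,v\rangle$ is zero or involves fewer than $l$ loops. So for each
simple module $D$, the determinant in Lemma \ref{gram} is a monic
polynomial in $X$, and $\Delta(D)$ is simple. (This is the familiar
generic case; compare \cite{kx}.) The decomposition matrix is thus a
direct sum of those of symmetric groups, or of products of two symmetric
groups. By Nakayama's rule \cite[6.1.21]{jk}, the relation
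$\sim_{\mathfrak p}$ is given by Nakayama moves.

Every other prime of height one has a residue field of characteristic
zero. By Proposition \ref{zero}, the relation $\sim_{\mathfrak p}$ is
trivial unless $\tilde\delta+X-d\in\mathfrak p$ for some $d\in\ZZ$, in
which case it is generated by $d$-moves. Since
$\mathfrak p\subset\mathfrak m$, such a $d$ has image $\delta$.
Conversely, every integer $d$ with image $\delta$ arises from the prime
$(\tilde\delta+X-d)$.
\end{proof}

\subsection{}\textbf{The blocks of $B_n^m$}

\begin{thm}\label{coprime}
Suppose that $m$ is invertible in $k$. Two labels lie in the same block
of $B_n^m$ if and only if they are joined within $\Lambda(m,n)$ by a
chain in which each step changes one $\lambda^o$, either by a Nakayama
move or by a $d$-move for an integer $d$ with image
$\overline{\delta}_r$, where $r\in o$.
\end{thm}

\begin{proof}
Let $|\lambda|=n-2l$, and fix all components except $\lambda^o$. The
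constraint of remaining in $\Lambda(m,n)$ makes the labels accessible to
$\lambda^o$ those of
$$B(|\lambda^r|+2l,\overline{\delta}_r)\qquad\text{or}\qquad
WB(|\lambda^r|+l,|\lambda^{-r}|+l,\overline{\delta}_r).$$
By Theorem \ref{classical} and Proposition \ref{zero}, the relation in
the statement is generated by changing $\lambda^o$ within its block for
this algebra.

Suppose that two cell modules for this algebra have a common factor
$L(\mu^o)$. For each $o'\neq o$, choose a composition factor
$\bD(\mu^{o'})$ of $\bS(\lambda^{o'})$. Then $|\mu|\leq n$, and by
Corollary \ref{factor} the two corresponding cell modules for $B_n^m$
have the common factor $L_n(\mu)$.

Conversely, suppose that $L_n(\mu)$ occurs in $\Delta_n(\lambda)$. Then
$d_o(\lambda^o,\mu^o)\neq0$, and so $|\lambda^o|\leq|\mu^o|$, for all $o$.
Replace the $\lambda^o$ by the $\mu^o$ one at a time. The total size never
exceeds $|\mu|$, and each replacement stays within a block of the
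relevant classical algebra. The result now follows from Proposition
\ref{link}.
\end{proof}

When $p$ divides $m$, the blocks depend only on the sizes of the
components. Let $\epsilon_r$, for $r\in\ZZ/m'\ZZ$, be the standard basis
of $\ZZ^{m'}$, and put
$\omega(\lambda)=\sum_{i=0}^{m-1}|\lambda^i|\epsilon_i$, with subscripts
read modulo $m'$.

\begin{thm}\label{modular}
Suppose that $p$ divides $m$. Then $\lambda,\lambda'\in\Lambda(m,n)$ lie
in the same block of $B_n^m$ if and only if
$$\omega(\lambda)-\omega(\lambda')\in
\sum_{r:\ \ell_r<q}\ZZ(\epsilon_r+\epsilon_{-r}).$$
\end{thm}

\begin{proof}
Suppose that $L(\mu)$ occurs in $\Delta(\lambda)$. By Proposition
\ref{restrict}, the vector $\omega(\mu)-\omega(\lambda)$ is a sum of
vectors $\epsilon_r+\epsilon_{-r}$. If $\ell_o=q$, then no $\Omega_{o,i}$
appears in the definition of $c_{\lambda\nu}$, and $d_o$ preserves sizes
because $q\geq2$. By Theorem \ref{dec}, such classes do not contribute.
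So the condition is necessary.

For the converse, note that if $c_{\lambda\nu}>0$ and $|\nu|\leq n$, then
$\lambda$ and $\nu$ lie in the same block. Indeed, by Theorem \ref{dec}
both cell modules contain $L(\mu)$ for any composition factor $\bD(\mu)$
of $\bS(\nu)$.

We first show that labels with the same $\omega$ lie in one block. Taking
$s_\nu$ to be a constituent of $s_\lambda$, we see that every label is
linked to an $m'$-partition with the same $\omega$. Suppose that two
$m'$-partitions differ by moving one box within component $r$. By Pieri's
rule, both are linked to the $m$-partition in which this box is placed in
component $r+m'$ instead; this component exists because $q\geq2$. Such
steps connect all $m'$-partitions with a given $\omega$.

Now let $\ell_r<q$ and $|\lambda|\leq n-2$. Then $\ell_o^+<q$ for the
class $o$ of $r$, so some $\Omega_{o,i}$ appears in the definition of
$c_{\lambda\nu}$. Its term of degree two gives a $\nu$ with
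$c_{\lambda\nu}>0$ and
$\omega(\nu)=\omega(\lambda)+\epsilon_r+\epsilon_{-r}$. Thus, without
leaving a block, we may subtract $\epsilon_r+\epsilon_{-r}$ from $\omega$
whenever the result is non-negative. This process ends at a vector
depending only on the coset of $\omega$, which completes the proof.
\end{proof}

\section{Blocks on the abacus}

In this section we make Theorem \ref{classical}, and with it Theorem
\ref{coprime}, explicit in terms of $p$-cores. If $\delta\notin\FF_p$
then only Nakayama moves occur, so we assume that $p>0$ and
$\delta\in\FF_p$.

\subsection{}\textbf{Cores and weights}

We use the abacus of \cite[Section 2.7]{jk}, as was done for Brauer
algebras in \cite{cdm2,king}. The \emph{runners} are the residue classes
$i\in\ZZ/p\ZZ$. A $p$-core $\kappa$ is determined by its smallest gap
$\gamma_i$ on each runner. These integers are subject only to
$\gamma_i\equiv i$ and $\sum_i\gamma_i=p(p-1)/2$, and
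\begin{equation}\label{size}
|\kappa|=\frac1{2p}\sum_i\gamma_i^2+\text{constant}.
\end{equation}
Let $\kappa[i\to j]$ be the core obtained by subtracting $p$ from
$\gamma_i$ and adding $p$ to $\gamma_j$. Moving a bead from runner $i$ to
runner $j$, in any partition with core $\kappa$, gives a partition with
this core.

A partition with core $\kappa$ has size $|\kappa|+pw$, where
$w=\sum_iw_i$ is its \emph{weight} and $w_i$ is the total number of steps
by which the beads on runner $i$ have been advanced. Every bead $u$ and
every gap $g$ on runner $i$ satisfy
\begin{equation}\label{bounds}
u\leq\gamma_i-p+pw_i,\qquad g\geq\gamma_i-pw_i.
\end{equation}
Partitions with the same core and weight are related by a Nakayama move,
so we are free to choose convenient representatives.

\subsection{}\textbf{The walled Brauer algebra}

For a runner $i$, put $\hat\imath=-\delta-1-i$. Let $\Gamma(a,b)$ be the
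graph whose vertices are the pairs of cores $(\kappa,\kappa')$ with
$$|\kappa|\leq a,\qquad|\kappa'|\leq b,\qquad
a-|\kappa|\equiv b-|\kappa'|\pmod p.$$
These are exactly the pairs of cores of elements of $\Lambda(a,b)$. We
join $(\kappa,\kappa')$ to
$(\kappa[i\to j],\kappa'[\hat\jmath\to\hat\imath])$ whenever both are
vertices.

\begin{thm}\label{walledgraph}
Two labels lie in the same block of $WB(a,b,\delta)$ if and only if their
pairs of cores lie in the same component of $\Gamma(a,b)$.
\end{thm}

\begin{proof}
Every move fixes the cores or follows an edge, so the condition is
necessary.

Conversely, let $\tilde\kappa=\kappa[i\to j]$ with $i\neq j$, and let
$w,\tilde w\geq0$. Remove the bead $\gamma_i-p$ from $\kappa$. Replacing it
at $\gamma_i-p+pw$ gives core $\kappa$ and weight $w$, while replacing it
at $\gamma_j+p\tilde w$ gives core $\tilde\kappa$ and weight $\tilde w$.
So these cores and weights have representatives which differ by moving a
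single bead from runner $i$ to runner $j$. The same is true for $i=j$ and
$w\neq\tilde w$, using the position $\gamma_i-p+p\tilde w$.

Take two labels whose pairs of cores are equal or adjacent, and which are
not related by a Nakayama move. Choose such representatives in both
components. A bead then moves from $u\equiv i$ to $v\equiv j$ in the
first, and from $u'\equiv\hat\jmath$ to $v'\equiv\hat\imath$ in the second.
As both labels lie in $\Lambda(a,b)$, we have $v-u=v'-u'$. This is a move
(WB) for $d=-1-u-v'$, and $d\equiv\delta$.
\end{proof}

\subsection{}\textbf{The Brauer algebra in odd characteristic}

For a runner $i$, put $\bar\imath=-\delta-i$ and
$$\sigma_i=\gamma_i+\gamma_{\bar\imath}-p.$$
Then $\sigma_i\equiv-\delta$, and a $d$-move with $d\equiv\delta$ changes
none of the $\sigma_i$. Our first lemma also holds for $p=2$.

\begin{lem}\label{free}
Suppose that $i\neq\bar\imath$, and let $\kappa$ be a core and $w\geq0$.
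For each of the following, a move {\rm(B2)} with $d\equiv\delta$ takes
some partition with core $\kappa$ and weight $w$ to a partition with
\begin{itemize}
\item[(i)] core $\kappa$ and weight $w+2$;
\item[(ii)] core $\kappa[i\to\bar\imath][i\to\bar\imath]$ and weight $w$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Reflect the largest beads $u$ and $v$ on runners $i$ and $\bar\imath$,
using $-d=u+v+p$.

(ii) Advance the largest bead on runner $i$ of $\kappa$ by $w$ steps. For
$-d=\sigma_i+pw$, the beads $\gamma_i-p+pw$ and $\gamma_i-2p$ reflect to
$\gamma_{\bar\imath}$ and $\gamma_{\bar\imath}+p+pw$.
\end{proof}

Now let $p$ be odd, so that there is a unique runner $f$ with $\bar f=f$.
Let $\Gamma(n)$ have as vertices the cores of the partitions in
$\Lambda(n)$. For a vertex $\kappa$, let $W(\kappa)$ be the largest
$w\geq0$ such that $n-|\kappa|-pw$ is even and non-negative. We join two
vertices $\kappa$ and $\tilde\kappa$, with $W=W(\kappa)$ and
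$\tilde W=W(\tilde\kappa)$, in either of the following cases:
\begin{itemize}
\item[(a)] $\tilde\kappa=\kappa[i\to\bar\imath][j\to\bar\jmath]$, where
$i,j\neq f$ and $j\neq\bar\imath$, and
$|\sigma_i-\sigma_j|\leq p(W+\tilde W)$;
\item[(b)] $\tilde\kappa=\kappa[i\to\bar\imath]$, where $i\neq f$, and
$\sigma_f-\sigma_i<p(W+\tilde W)$.
\end{itemize}
We allow $i=j$ in (a), in which case the inequality always holds.

\begin{thm}\label{brauergraph}
Let $p$ be odd. Two partitions lie in the same block of $B(n,\delta)$ if
and only if their cores lie in the same component of $\Gamma(n)$.
\end{thm}

\begin{proof}
Consider a $d$-move from $\lambda$ to $\tilde\lambda$ within $\Lambda(n)$,
and mark the data of $\tilde\lambda$ with tildes. The core is unchanged if
all the moving beads lie on $f$, or if they lie on a pair $i,\bar\imath$.
If both lie on one runner $i\neq f$, we have an edge (a) with $i=j$.

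In the remaining cases, some bead $u$ on a runner $i\neq f$ is the only
one to move on the runners $i,\bar\imath$. Then
$\tilde\gamma_i=\gamma_i-p$ and
$\tilde\gamma_{\bar\imath}=\gamma_{\bar\imath}+p$. Apply (\ref{bounds}) to
the beads $u$ of $\lambda$ and $\bar u$ of $\tilde\lambda$, and to the gaps
$\bar u$ of $\lambda$ and $u$ of $\tilde\lambda$. As $u+\bar u=-d$, this
gives
\begin{equation}\label{centre}
\sigma_i-p(w_{\bar\imath}+\tilde w_i)\ \leq\ -d\ \leq\
\sigma_i+p(w_i+\tilde w_{\bar\imath}).
\end{equation}
If a second bead moves on a runner $j\neq f$, then (\ref{centre}) also
holds for $j$. Comparing the two gives
$|\sigma_i-\sigma_j|\leq p(w+\tilde w)$, so we have an edge (a).

Otherwise the move is (B1), or its second bead lies on $f$. In both cases
runner $f$ contains a gap $g$ of $\lambda$ such that $\bar g$ is a gap of
$\tilde\lambda$. By (\ref{bounds}) we have
$-d\geq\sigma_f+p-p(w_f+\tilde w_f)$. With (\ref{centre}) this gives
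$\sigma_f-\sigma_i<p(w+\tilde w)$, so we have an edge (b). By Theorem
\ref{classical}, the condition is necessary.

For the converse, the weights occurring in $\Lambda(n)$ with core $\kappa$
are $W,W-2,\ldots$. By Lemma \ref{free}(i), all labels with a given core
therefore lie in one block. It remains to realise each edge by a move.
Note that
\begin{equation}\label{parity}
|\kappa[i\to\bar\imath]|-|\kappa|=\gamma_{\bar\imath}-\gamma_i+p
\equiv\sigma_i\pmod2.
\end{equation}
For an edge (a) with $i=j$ we thus have $W\equiv\tilde W$ modulo $2$, and
we apply Lemma \ref{free}(ii) with $w=\min(W,\tilde W)$.

Consider an edge (a) with $i\neq j$, and write $\sigma_j-\sigma_i=ph$.
Then $|h|\leq W+\tilde W$, and $h\equiv W+\tilde W$ modulo $2$ by
(\ref{parity}). So there are non-negative integers with
$$y+z=W,\qquad\tilde y+\tilde z=\tilde W,\qquad
(y+\tilde y)-(z+\tilde z)=h.$$
Advance the largest beads on runners $i$ and $j$ of $\kappa$ by $y$ and
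$z$ steps, and put
$$-d=\sigma_i+p(y+\tilde y)=\sigma_j+p(z+\tilde z).$$
These beads reflect to the gaps $\gamma_{\bar\imath}+p\tilde y$ and
$\gamma_{\bar\jmath}+p\tilde z$. This is a move (B2), and the result has
core $\tilde\kappa$ and weight $\tilde W$.

Finally, for an edge (b), put $-d=\sigma_i+p(W+\tilde W)$. This is even by
(\ref{parity}), and it exceeds $\sigma_f=2\gamma_f-p$. As $-d/2$ lies on
runner $f$, we have $-d/2\geq\gamma_f$, so it is a gap of $\kappa$. Advance
the largest bead on runner $i$ by $W$ steps. A move (B1) takes it to
$\gamma_{\bar\imath}+p\tilde W$, giving core $\tilde\kappa$ and weight
$\tilde W$.
\end{proof}

By an \emph{orbit} we mean the set of partitions in $\Lambda(n)$ with a
given tuple $\sigma=(\sigma_i)$. These are the orbits of the affine Weyl
group, intersected with $\Lambda(n)$ \cite[Section 7]{cdm2}. Part (i)
below measures how far they can be from blocks, and part (ii) is an
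effective form of the main theorem of \cite{king}.

\begin{cor}
Let $p$ be odd and $\delta\in\FF_p$.
\begin{itemize}
\item[(i)] Every orbit is a union of at most $2^{(p-1)/2}$ blocks of
$B(n,\delta)$. This bound is attained for arbitrarily large $n$.
\item[(ii)] Let $n_0$ be the least size of a core with tuple $\sigma$. The
corresponding orbit is a single block whenever
$$n\geq n_0+p^2+\tfrac12\max_i(\sigma_f-\sigma_i).$$
\end{itemize}
\end{cor}

\begin{proof}
Choose one runner $i$ from each of the $(p-1)/2$ pairs with
$i\neq\bar\imath$. The cores with tuple $\sigma$ are freely parametrised by
the corresponding $\gamma_i\in i+p\ZZ$. By (\ref{size}), their size is a
constant plus $\frac1p\sum_i(\gamma_i-\zeta_i)^2$, where
$\zeta_i=(\sigma_i+p)/2$. Call a core \emph{small} if
$\zeta_i-p\leq\gamma_i<\zeta_i+p$ for each chosen $i$. There are
$2^{(p-1)/2}$ small cores, each of size at most $n_0+p(p-1)/2$.

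An edge (a) with $i=j$ changes one coordinate by $2p$, and changes the
size by an even number. Any vertex can be taken to a small core by such
steps without increasing its size, and so without leaving $\Gamma(n)$.
This proves the bound in (i).

If $n\geq n_0+p^2$ then every small core is a vertex. As
$pW(\kappa)>n-|\kappa|-2p$, any two small cores satisfy
$$p(W+\tilde W)>2(n-n_0)-p(p-1)-4p\geq2(n-n_0-p^2).$$
Under the hypothesis of (ii), small cores differing in one coordinate are
therefore joined by an edge (b). This proves (ii).

For sharpness, choose the $\gamma_i$ with $i\neq f$ so that the $\sigma_i$
for distinct pairs are very negative and far apart, and let $\gamma_f$ be
determined by the sum of the coordinates. We can thus arrange that
$\sigma_f-\sigma_i>2p^2$ for $i\neq f$, and that
$|\sigma_i-\sigma_j|>2p^2$ for distinct pairs, with $n_0$ as large as we
please. Take $n=n_0+p^2$. Every vertex with tuple $\sigma$ has $W\leq p$,
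so the only edges between them are those of type (a) with $i=j$. These
preserve the coordinates modulo $2p$, and so the small cores lie in
distinct blocks.
\end{proof}

\begin{eg}
Let $p=3$ and $\delta=2$. For the empty core we have $f=2$,
$\sigma_0=\sigma_1=-2$ and $\sigma_f=1$. When $n=4$ its orbit consists of
the cores $\emptyset$, $(1^2)$ and $(2,1^2)$, each with $W=0$. The last
two are joined by an edge (a), and there is no edge (b). So the orbit
splits into the blocks $\{\emptyset\}$ and $\{(1^2),(2,1^2)\}$. When $n=6$
we have $W(\emptyset)=2$, and the orbit is a single block.
\end{eg}

\subsection{}\textbf{The Brauer algebra in characteristic two}

\begin{thm}\label{two}
Let $p=2$. Two partitions lie in the same block of $B(n,0)$ if and only
if they have the same $2$-core. They lie in the same block of $B(n,1)$ if
and only if their $2$-weights have the same parity.
\end{thm}

\begin{proof}
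Let $\delta=0$. As $d$ is even, every bead stays on its runner, so the core
is preserved. Moving the largest bead $u$ to $u+2$ is a move (B1) with
$-d/2=u+1$. It raises the weight by one, so all labels with a given core
are linked.

Let $\delta=1$. Then $d$ is odd, so only (B2) occurs, and it changes the
size by $2(\bar v-u)$. If $u$ and $v$ lie on different runners, then the
core is unchanged and this number is divisible by $4$. If they lie on the
same runner $i$, then this number and the change
$2(\gamma_{\bar\imath}-\gamma_i+4)$ in the size of the core are both
congruent to $2$ modulo $4$. In either case the weight changes by an even
number.

Conversely, by Lemma \ref{free}(i) we may lower the weight to $0$ or $1$.
By Lemma \ref{free}(ii) we may then change the even integer $\gamma_0$ by
$\pm4$, keeping the weight fixed. The core has size
$\gamma_0(\gamma_0-1)/2$, so we can reach $\gamma_0=0$ or $2$ while
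decreasing the size. The core is then $\emptyset$ or $(1)$, according to
the parity of $n$.
\end{proof}

\section{Appendix: The unoriented cyclotomic Brauer algebra}

The unoriented algebra of \cite{bcd} is $\cB_C(n,n)$, where $C$ is now
given the identity involution and $\delta\in k^m$ is arbitrary. Our
arguments use the involution only through its action on the idempotents
$T^r$ and on the radical layers of $C$, so they apply with the following
changes.

Every class is a singleton $\{r\}$. The transposition acts trivially on
each layer in the proof of Proposition \ref{restrict}, so we set
$\Omega_{o,i}=\sum_\tau s^{(r)}_{2\tau}$ for all $i$. With these
conventions Theorems \ref{dec} and \ref{coprime} hold as stated, and no
walled Brauer algebras occur. Theorem \ref{modular} holds with
$2\epsilon_r$ in place of $\epsilon_r+\epsilon_{-r}$.

\end{document}
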